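\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Tr}{\mathsf{Tr}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title[Low-energy decompositions at every scale]{Low-energy decompositions and character sums over orbits\\ at every scale, in large fixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be a large fixed prime and let $q=p^n$, with $n$ prime. Given sufficiently many independent rational functions $f_1,\dots,f_m$, we show that every $A\subseteq\F_q$ with $|A|\ge q^{\delta}$ splits into sets $S_1,\dots,S_m$ such that the $k$-fold additive energy of each $f_i(S_i)$ is $O(|A|^{2k}q^{-1+\epsilon})$, where $k$ does not depend on $n$. This is optimal up to the factor $q^\epsilon$. For smaller sets we save an arbitrarily large power of $|A|$.

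As an application, we obtain a power saving in double character sums over an arbitrary set and a large subset of an orbit of any rational map of degree at least two, as soon as both sets have $q^\delta$ elements. The estimates of Swaenepoel and Winterhof and of Mohammadi and Stevens for general rational maps need more than $q^{1/2}$ points in the orbit. We also bound trilinear sums, such as $\sum\psi(c/(a+b))$, over arbitrary sets of size $q^\delta$.
\end{abstract}

\maketitle

\section{Introduction}

The following statement is typical of this paper. Let $f\in\F_q(x)$ have degree at least two, and let $T$ be an orbit of $f$ with $|T|\ge q^\delta$. After a small proportion of $T$ is discarded, the remaining set $U$ satisfies
\[
|\{(u_1,\dots,u_{2k})\in U^{2k}: u_1+\dots+u_k=u_{k+1}+\dots+u_{2k}\}|\ll \frac{|U|^{2k}}{q^{1-\epsilon}}
\]
for a bounded integer $k$. Up to the factor $q^\epsilon$, no set can have fewer solutions. We prove this when the characteristic is fixed and large, and $\F_q$ has no large proper subfield. Precise statements are in Section~\ref{sec:main}.

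\subsection{Background}
The sum-product theorem of Bourgain, Katz and Tao \cite{BKT} says that a subset of a finite field which is far from all subfields must grow under addition or under multiplication. Bukh and Tsimerman \cite{BT} proved analogues in which multiplication is replaced by a rational function. With two summands the growth is at most quadratic, and even the exponent two is unattainable in general, by the work of Bloom, Sawin, Schildkraut and Zhelezov \cite{BSSZ}. For recent lower bounds in positive characteristic, see Lewko \cite{LewST}.

With many summands one expects unlimited growth. Bourgain and Chang \cite{BC} showed that for every $h$ there is a $k$ such that either the $k$-fold sumset or the $k$-fold product set of a finite set $A\subset\mathbb Z$ has at least $|A|^h$ elements. In $\F_q$ one would like such growth to continue until the field is nearly filled. This is the strength needed to estimate character sums over sets of size $q^\delta$.

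\subsection{Energy formulation}
Let $f\in\F_q(x)$, and let $S\subseteq\F_q$ contain no pole of $f$. Define
\[
\T_k(f;S)=|\{(s_1,\dots,s_{2k})\in S^{2k}: f(s_1)+\dots+f(s_k)=f(s_{k+1})+\dots+f(s_{2k})\}|.
\]
We write $\T_k(S)$ when $f(x)=x$, and $\E(S)=\T_2(S)$ for the additive energy. Clearly $\T_k(f(S))\le \T_k(f;S)$. If $kX$ denotes the $k$-fold sumset of $X$, then the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\T_k(f;S)\ge \frac{|S|^{2k}}{|kf(S)|}\ge\frac{|S|^{2k}}{q}.
\end{equation}

A set can have large additive energy and large multiplicative energy at once. Balog and Wooley \cite{BW} showed that it can nevertheless be split into two parts, each of which has one of the two energies small. Over the integers, Mudgal \cite{MudU} proved decompositions for $k$-fold energies which save an arbitrarily large power of $|A|$.

\subsection{Sums and function images}
Roche-Newton, Shparlinski and Winterhof \cite{RSW} considered decompositions $A=S\sqcup T$ in $\F_q$ for which both $\E(S)$ and $\E(f(T))$ are small. Mohammadi and Stevens \cite[Theorem~3]{MS} obtained a stronger estimate for large subsets of $A$, which is sharp above roughly $q^{2/3}$. Both arguments rest on the Weil bound and are trivial when $|A|\le q^{1/2}$. For small sets and quadratic polynomials, incidence geometry saves a fixed power of $|A|$; the saving in \cite[Theorem~1]{MS} is $|A|^{1/5}$.

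\subsection{Character sums over orbits}
Let $\psi(x)=\exp(2\pi i\,\Tr(x)/p)$, where $\Tr$ is the trace from $\F_q$ to $\F_p$. The classical bound
\[
\Big|\sum_{s\in S}\sum_{t\in T}\psi(st)\Big|\le\sqrt{q|S||T|}
\]
is trivial for $|S||T|\le q$. This is unavoidable, since $S$ and $T$ may be orthogonal subspaces.

Swaenepoel and Winterhof \cite{SW} used decompositions to improve the bound on a large subset of $T$ when $f(T)\subseteq T$. The main examples of such sets are the orbits $\{f^{(j)}(u):j\ge0\}$, where $f^{(j)}$ is the $j$th iterate. The refinement in \cite[Theorem~5]{MS} is non-trivial when $|S||T|^2$ exceeds roughly $q^{3/2}$ and $|T|$ exceeds roughly $q^{1/2}$. For quadratic polynomials over $\F_p$, and with both sets invariant, \cite[Theorem~6]{MS} reaches sets of size $p^{5/11}$. For the linear map $x\mapsto gx$, in contrast, Bourgain, Glibichuk and Konyagin \cite{BGK} obtain cancellation over orbits of length $p^\delta$ for every $\delta>0$. Our aim is to reach that range, for double sums, with non-linear maps.

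\subsection*{Notation}
Throughout, $q=p^n$ with $p$ odd and $n\ge2$. We write $q_0=p^\kappa$ for the order of the largest proper subfield of $\F_q$, so that $q_0=p$ when $n$ is prime. Unless we say otherwise, subspaces and dimensions are taken over $\F_p$. A \emph{flat} is a translate of a subspace.

The degree of a rational function in lowest terms is the larger of the degrees of its numerator and denominator. We call $f_1,\dots,f_m\in\F_q(x)$ \emph{independent} if $1,f_1,\dots,f_m$ are linearly independent over $\F_q$. A set to which a rational function is applied is always assumed to contain none of its poles. The notations $X\ll Y$ and $X=O(Y)$ mean that $|X|\le CY$ for a constant $C$.

\section{Main results}\label{sec:main}

Each of the five theorems below begins by fixing some parameters, and is to be read as follows. \emph{There is a $p_0$, depending only on the parameters, such that the conclusion holds for every prime $p\ge p_0$ and every $n\ge 2$. The integer $k$, the exponent $\eta>0$ and the implied constants depend only on the parameters and on $p$.} Given $h\ge1$ and $0<\epsilon<1$, we put
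\[
Q(N)=\min\{N^h,\,q^{1-\epsilon}\}.
\]

Our first result is a decomposition valid at every scale.

\begin{theorem}\label{thm:many}
Fix $h\ge1$, $0<\epsilon<1$, and integers $d\ge1$ and $m\ge400h/\epsilon$. Let $f_1,\dots,f_m\in\F_q(x)$ be independent and of degree at most $d$. Every $A\subseteq\F_q$ with $|A|\ge q_0^{16}$ has a decomposition $A=S_1\sqcup\dots\sqcup S_m$ such that
\[
\T_k(f_i;S_i)\ll\frac{|A|^{2k}}{Q(|A|)}\qquad(1\le i\le m).
\]
In particular, $\max_i|kf_i(A)|\gg\min\{|A|^h,q^{1-\epsilon}\}$.
\end{theorem}

When $|A|\ge q^{1/h}$, the bound is optimal up to $q^\epsilon$, by \eqref{eq:CS} applied to the largest part. The number of functions must grow with $h$. Indeed, let $\F_q=\F_p(\theta)$, let $A$ be the span of $1,\theta,\dots,\theta^{r-1}$, and let $f_i=x^i$. Then $|kf_i(A)|\le|A|^i$ for every $k$. Some hypothesis on subfields is also necessary. For prime $n$ ours is harmless, since it only excludes sets of bounded size.

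For a single function with a finite pole, two parts suffice if we ask for less on the additive side.

\begin{theorem}\label{thm:two}
Fix $h\ge1$, $0<\epsilon<1$ and $d\ge1$. Let $f\in\F_q(x)$ have degree at most $d$, and suppose that $f$ is not a polynomial. Every $A\subseteq\F_q$ with $|A|\ge q_0^{16}$ has a decomposition $A=S\sqcup T$ such that
\[
\E(S)\ll|A|^{3-\eta}\qquad\text{and}\qquad \T_k(f;T)\ll\frac{|A|^{2k}}{Q(|A|)}.
\]
\end{theorem}

The example above shows that this fails for polynomials in $\F_p[x]$ of degree less than $h$.

\subsection{Applications}
The iterates of a non-linear map are independent, which leads to the following result on invariant sets.

\begin{theorem}\label{thm:orbit}
Fix $h\ge1$, $0<\epsilon<1$ and $d\ge2$. Let $f\in\F_q(x)$ have degree $d$, and let $T\subseteq\F_q$ satisfy $f(T)\subseteq T$ and $|T|\ge q_0^{16}$. There is a set $U\subseteq T$ with $|U|\gg|T|$ and
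\[
\T_k(U)\ll\frac{|U|^{2k}}{Q(|T|)}.
\]
If $|f(T)|\ge|T|-1$, as happens when $T$ is an orbit or a union of cycles, then we may take $|U|\ge(1-\epsilon)|T|$.
\end{theorem}

In the fields considered here, this extends the estimates of \cite{SW} and \cite[Theorem~5]{MS} to sets whose size is an arbitrarily small power of $q$.

\begin{theorem}\label{thm:double}
Fix $0<\delta<1$ and $d\ge2$, and suppose that $q_0\le q^{\delta/16}$. Let $f\in\F_q(x)$ have degree $d$, and let $f(T)\subseteq T$ with $|T|\ge q^\delta$. There is a set $U\subseteq T$ with $|U|\gg|T|$ such that every $S\subseteq\F_q$ with $|S|\ge q^\delta$ satisfies
\[
\sum_{s\in S}\Big|\sum_{u\in U}\psi(su)\Big|\ll|S||U|q^{-\eta}.
\]
If $T$ is an orbit or a union of cycles, then we may take $|U|\ge(1-\delta)|T|$.
\end{theorem}

Our last application needs no structure in any of the sets.

\begin{theorem}\label{thm:tri}
Fix $0<\delta<1$ and $d\ge1$, and suppose that $q_0\le q^{\delta/16}$. Let $R=R_1/R_2$, where $R_1,R_2\in\F_q[x,y]$ are coprime and of degree at most $d$. Suppose that some irreducible factor of $R_2$ over $\overline{\F}_q$ involves both variables. For all $A,B,C\subseteq\F_q$ of size at least $q^\delta$, and all complex weights with $|\alpha_a|,|\beta_b|\le1$,
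\[
\sum_{c\in C}\Big|\sum_{\substack{a\in A,\ b\in B\\ R_2(a,b)\ne0}}\alpha_a\beta_b\,\psi(cR(a,b))\Big|\ll|A||B||C|q^{-\eta}.
\]
\end{theorem}

The choice $R=1/(x+y)$ gives trilinear Kloosterman sums over arbitrary sets. For another example, let $f$ have a pole in $\overline{\F}_q^{\,\times}$, let $G$ be a multiplicative subgroup with $|G|\ge q^\delta$, and take $R=f(xy)$ and $A=B=G$. Then $\sum_{x\in G}\psi(cf(x))\ll|G|q^{-\eta}$, with poles omitted, for all but $q^\delta$ values of $c$. When $R$ is a polynomial and $\delta$ is small, subspaces show that there is no such cancellation.

The limits of these results should be stated. They say nothing about prime fields or about small characteristic, and they do not improve the exponents for two-fold energies in \cite{MS}. Large characteristic is used to absorb the loss in B\'ezout's theorem. Fixed characteristic is used to replace approximate groups by subspaces.

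\section{Preliminaries}

\subsection{Energy preliminaries}
By orthogonality,
\begin{equation}\label{eq:fourier}
\T_k(f;S)=\frac1q\sum_{\xi\in\F_q}\Big|\sum_{s\in S}\psi(\xi f(s))\Big|^{2k}.
\end{equation}
Hence $\T_k(f;S)/|S|^{2k}$ does not increase with $k$. With $k$ understood, we call $S$ \emph{$(f,Q)$-good} if $\T_k(f;S)\le|S|^{2k}/Q$. Minkowski's inequality and \eqref{eq:fourier} give the following.

\begin{lemma}\label{lem:union}
If $S$ and $S'$ are disjoint, then
\[
\T_k(f;S\sqcup S')^{1/2k}\le\T_k(f;S)^{1/2k}+\T_k(f;S')^{1/2k}.
\]
In particular, a disjoint union of $(f,Q)$-good sets is $(f,Q)$-good.
\end{lemma}

The next lemma combines two known theorems. Norms and convolutions are taken with respect to counting measure.

\begin{lemma}\label{lem:PFR}
There is a constant $C_p\ge1$, depending only on $p$, with the following property. Let $\nu$ be a symmetric probability measure on $\F_q$, let $K\ge2$, and suppose that $\|\nu*\nu\|_2\ge\|\nu\|_2/K$. Then some flat $W$ satisfies
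\[
|W|\le K^{C_p}\|\nu\|_2^{-2}\qquad\text{and}\qquad\nu(W)\ge K^{-C_p}.
\]
\end{lemma}

\begin{proof}
The weighted Balog--Szemer\'edi--Gowers theorem (see \cite{Tao}) gives a set $H$ and an element $z$ with
\[
|H+H|\le K^{O(1)}|H|,\qquad |H|\le K^{O(1)}\|\nu\|_2^{-2},\qquad \nu(z+H)\ge K^{-O(1)}.
\]
By the polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao \cite{GGMT}, the set $H$ is covered by $K^{O_p(1)}$ translates of a subspace of size at most $|H|$. Now apply the pigeonhole principle.
\end{proof}

\subsection{Counting points with small tangent spaces}
Let $Y\subseteq\F_q^M$ be a flat, and let $\mathcal P$ be a family of polynomials over $\F_q$ in $M$ variables. The \emph{tangent space} at a common zero $y\in Y$ is the $\F_p$-space
\[
\{\dot y\in Y-Y:\ dP_y(\dot y)=0\text{ for all }P\in\mathcal P\}.
\]

\begin{lemma}\label{lem:count}
Suppose that every member of $\mathcal P$ has degree at most $\Delta$, where $\Delta\ge1$, and let $e\ge0$. At most $4\Delta^{\dim Y}p^e$ common zeros in $Y$ have a tangent space of dimension at most $e$.
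\end{lemma}

\begin{proof}
Let $D=\dim Y$. We may assume that $e$ is an integer with $e\le D$. Identify $Y$ with $\F_p^D$, and expand the polynomials in a basis of $\F_q$ over $\F_p$. Their components span a space $\mathcal V$ of polynomials over $\F_p$ of degree at most $\Delta$. At each zero $y$ being counted, the differentials of the members of $\mathcal V$ form a space of dimension at least $D-e$.

Choose $P_1,\dots,P_{D-e}\in\mathcal V$ and linear forms $\lambda_1,\dots,\lambda_e$, uniformly and independently. Their $D$ differentials at $y$ are linearly independent with probability at least $\prod_{i\ge1}(1-p^{-i})^2>1/4$. Fix a choice that succeeds for at least a quarter of the zeros being counted. Each of these zeros is a non-singular solution of one of the $p^e$ systems
\[
P_1=\dots=P_{D-e}=0,\qquad\lambda_1=c_1,\ \dots,\ \lambda_e=c_e\qquad(c_i\in\F_p).
\]
By B\'ezout's theorem, each system has at most $\Delta^D$ non-singular solutions.
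\end{proof}

\subsection{Products of subspaces}
For subspaces $U,G\subseteq\F_q$, let $\langle UG\rangle$ be the span of all products $ug$. The linear Kneser theorem of Hou, Leung and Xiang \cite{HLX} states that non-zero $U$ and $G$ satisfy $\dim\langle UG\rangle\ge\dim U+\dim G-\dim H$, where $H$ is the subfield stabilising $\langle UG\rangle$. Therefore
\begin{equation}\label{eq:kneser}
\dim\langle UG\rangle\ge\min\{n,\ \dim U+\dim G-\kappa\}.
\end{equation}

We also use the comparison between slice rank and analytic rank proved by Cohen and Moshkovitz \cite{CM}, in the following form.

\begin{lemma}\label{lem:rank}
There is an absolute constant $C_0$ with the following property. Let $\tau$ be a trilinear form on a product $V_1\times V_2\times V_3$ of finite-dimensional $\F_p$-spaces. Suppose that $\tau(v_1,v_2,\cdot)=0$ for at least a proportion $p^{-a}$ of the pairs $(v_1,v_2)$. Then $\tau$ vanishes on a product of subspaces whose three codimensions sum to at most $C_0a$.
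\end{lemma}

Together these give a robust form of \eqref{eq:kneser}.

\begin{lemma}\label{lem:robust}
Let $U_0,G,G'\subseteq\F_q$ be subspaces. Choose $a_1,\dots,a_t\in G$ uniformly and independently, and put
\[
U_s=\{u\in U_0:\ ua_1,\dots,ua_s\in G'\}\qquad(1\le s\le t).
\]
Let $\rho\ge2C_0\dim U_0/t$. Suppose that $r>\rho$, that $\dim G>\rho$, and that $\dim U_t>r$ with probability at least $3/4$. Then
\[
\dim G'\ge\min\{n,\ r+\dim G-\kappa\}-\rho.
\]
\end{lemma}

\begin{proof}
The spaces $U_s$ decrease. Hence for some $0\le s<t$ the expectation of $\dim U_s-\dim U_{s+1}$ is at most $\dim U_0/t$. By Markov's inequality, its conditional expectation given $a_1,\dots,a_s$ is at most $2\dim U_0/t$ with probability at least $1/2$. Also $\dim U_s>r$ with probability at least $3/4$. Fix an outcome for which both events hold, and let $U=U_s$. By convexity, the proportion of pairs $(u,a)\in U\times G$ with $ua\in G'$ is at least $p^{-2\dim U_0/t}$.

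Apply Lemma~\ref{lem:rank} to the form $\Tr(uaz)$ on $U\times G\times(G')^\perp$, where orthogonal complements refer to the trace form. It vanishes on some $U^*\times G^*\times Z$, with codimensions $c_1+c_2+c_3\le\rho$. The spaces $U^*$ and $G^*$ are non-zero, and $\langle U^*G^*\rangle\subseteq Z^\perp$. So \eqref{eq:kneser} gives
\[
\dim G'+c_3=\dim Z^\perp\ge\min\{n,\ r-c_1+\dim G-c_2-\kappa\}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:many}}

There are three steps. First, large energy forces a large piece of the image into a small flat. Second, this cannot happen for many independent functions on one set. Third, a greedy selection in the manner of Balog and Wooley \cite{BW} gives the decomposition.

The second step is the main one. It is modelled on Castelnuovo's genus bound and on the bound of Bol and Chern for the rank of a web (see \cite{CG}), in which the graded pieces of a filtration are compared with powers of a tangent space. A finite set has no tangent space, and Lemmas~\ref{lem:count} and \ref{lem:robust} provide a substitute. The plan of following a Freiman-type theorem with an algebraic point count has been used in characteristic zero, for instance by Mudgal \cite{MudE}. The monomials $f_i=x^i$ lead to the Vinogradov system, which Lewko \cite{LewV} has recently studied over finite fields in connection with extractors of arbitrarily small entropy rate. We use nothing from that paper, and claim nothing new for that system.

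\subsection{From large energy to a flat}

\begin{lemma}\label{lem:flat}
Let $\gamma>0$, and let $k$ be sufficiently large in terms of $p$ and $\gamma$. Let $Q\ge1$, and suppose that $S$ is not $(f,Q)$-good. Then there are a set $S'\subseteq S$ and a flat $W\supseteq f(S')$ with
\[
|S'|\ge2^{-C_p}Q^{-\gamma}|S|\qquad\text{and}\qquad|W|\le2^{C_p}Q^{1+\gamma}.
\]
\end{lemma}

\begin{proof}
Let $J=\lceil C_p/\gamma\rceil$. By monotonicity in $k$, we may assume that $k=2^{J+1}$. Let $\mu$ be the distribution of $f(s)$ for uniform $s\in S$. Let $\nu_0$ be the convolution of $\mu$ with its reflection, and let $\nu_{j+1}=\nu_j*\nu_j$. By \eqref{eq:fourier},
\[
1\ge\|\nu_0\|_2^2\ge\dots\ge\|\nu_J\|_2^2=\T_k(f;S)|S|^{-2k}>1/Q.
\]
Thus some $j<J$ has $\|\nu_{j+1}\|_2\ge Q^{-1/J}\|\nu_j\|_2$. Lemma~\ref{lem:PFR}, with $K=2Q^{1/J}$, gives a flat of size at most $2^{C_p}Q^{1+\gamma}$ and of $\nu_j$-measure at least $2^{-C_p}Q^{-\gamma}$. Since $\nu_j$ is an average of translates of $\mu$, some translate $W$ of this flat has at least that much $\mu$-measure. Take $S'=S\cap f^{-1}(W)$.
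\end{proof}

\subsection{Independent images cannot all lie in small flats}

\begin{proposition}\label{prop:main}
Let $h\ge1$, $0<\epsilon<1$ and $m\ge25h/\epsilon$, and let $p$ be sufficiently large in terms of $h,\epsilon,m$ and $d$. Let $g_1,\dots,g_m\in\F_q(x)$ be independent and of degree at most $d$, and let $B\subseteq\F_q$ satisfy $|B|\ge q_0^4$. Then some $g_i(B)$ lies in no flat of size at most $\min\{|B|^h,q^{1-\epsilon}\}$.
\end{proposition}

\begin{proof}
Put $\sigma=\log_p|B|$ and $w=\min\{h\sigma,(1-\epsilon)n\}$, so that $4\kappa\le\sigma\le n$. Suppose that each $g_i(B)$ lies in a flat $W_i$ of dimension at most $w$. Write
\[
g=(g_1,\dots,g_m),\qquad W=W_1\times\dots\times W_m,\qquad L=W-W,\qquad\ell=\dim L\le mw.
\]
We shall show that $\ell>mw$. In this proof, ``bounded'' means bounded in terms of $m$ and $d$ alone.

\smallskip
\noindent\emph{Step 1: normalising the curve.}
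By L\"uroth's theorem, $\F_q(g_1,\dots,g_m)=\F_q(z)$ for some $z\in\F_q(x)$. Write $g_i=\tilde g_i\circ z$. Degrees multiply under composition, so $z$ and the $\tilde g_i$ have degree at most $d$. We replace $g_i$ by $\tilde g_i$, and $B$ by the set of finite values of $z$ on $B$. Thus we may assume that $\F_q(g_1,\dots,g_m)=\F_q(x)$.

It follows that $x=X(g(x))$, where $X$ is a quotient of two polynomials in $m$ variables of bounded degree, whose denominator does not vanish identically along $g$. To see the bound on the degree, write $g_i=P_i/P_i^*$ in lowest terms. The polynomials $P_i(Z)-g_iP_i^*(Z)$ define the generic fibre of the birational map $g$, so their greatest common divisor is $Z-x$. Euclid's algorithm computes it from the $g_i$ in a bounded number of field operations.

For $p>md$, the Wronskian $\det(g',g'',\dots,g^{(m)})$ is not identically zero; in this proof, superscripts denote derivatives. Indeed, clearing denominators turns $1,g_1,\dots,g_m$ into linearly independent polynomials of degree less than $p$. Their span has a basis with distinct degrees. The leading coefficient of the Wronskian of this basis is a non-zero multiple of the Vandermonde determinant of those degrees.

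Remove from $B$ the boundedly many points at which the Wronskian vanishes, or at which the denominator of $X$ vanishes along $g$. We keep the original value of $\sigma$. As $p$ is large, we now have
\begin{equation}\label{eq:Bsize}
|B|\ge p^\sigma/(2d).
\end{equation}

\smallskip
\noindent\emph{Step 2: the osculating filtration.}
For $x\in B$, every $v\in\F_q^m$ has a unique expansion
\begin{equation}\label{eq:expand}
v=\sum_{i=1}^m a_i(x,v)\,g^{(i)}(x).
\end{equation}
Each $a_i$ is linear in $v$. Its coefficients are rational functions of $x$ of bounded degree, regular on $B$. Let $O_j(x)$ be the $\F_q$-span of $g'(x),\dots,g^{(j)}(x)$, and define the $\F_p$-spaces
\[
L_j(x)=L\cap O_j(x),\qquad G_j(x)=\{a_j(x,v):v\in L_j(x)\}\subseteq\F_q.
\]
With $L_0(x)=0$, we have $G_j(x)\cong L_j(x)/L_{j-1}(x)$. Since $L_m(x)=L$,
\begin{equation}\label{eq:sum}
\ell=\sum_{j=1}^m\dim G_j(x).
\end{equation}

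\smallskip
\noindent\emph{Step 3: a tangent space computation.}
Let $t=\lceil16C_0mh/\epsilon\rceil$ and fix $1\le j<m$. On the flat $W\times L^t$, with coordinates $(y,v_1,\dots,v_t)$, consider the equations
\begin{equation}\label{eq:system}
y=g(X(y)),\qquad a_i(X(y),v_s)=0\quad(j<i\le m,\ 1\le s\le t).
\end{equation}
They hold whenever $y=g(x)$ with $x\in B$, and $v_1,\dots,v_t\in L_j(x)$. No denominator vanishes at these solutions. We may therefore clear denominators without changing the tangent spaces there. This gives polynomials of some bounded degree $\Delta$.

For such a solution, put
\[
U(x,\mathbf v)=\{u\in G_1(x):\ u\,a_j(x,v_s)\in G_{j+1}(x)\text{ for }1\le s\le t\}.
\]
We claim that the tangent space has dimension at most
\begin{equation}\label{eq:tangent}
\dim U(x,\mathbf v)+t\dim L_j(x).
\end{equation}
Let $(\dot y,\dot v_1,\dots,\dot v_t)\in L^{t+1}$ be a tangent vector, and put $u=dX_y(\dot y)\in\F_q$. The first equation in \eqref{eq:system} gives $\dot y=ug'(x)$, so $u\in G_1(x)$. Now differentiate the identity \eqref{eq:expand} along the tangent vector. For $i>j$, both $a_i$ and its derivative vanish. Hence
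\[
\dot v_s\in u\,a_j(x,v_s)\,g^{(j+1)}(x)+O_j(x).
\]
As $\dot v_s\in L$, this shows that $u\in U(x,\mathbf v)$. If $u=0$, then $\dot y=0$ and each $\dot v_s$ lies in $L_j(x)$. This proves \eqref{eq:tangent}.

\smallskip
\noindent\emph{Step 4: finding many multipliers.}
Choose $x\in B$ uniformly, and then choose $v_1,\dots,v_t\in L_j(x)$ uniformly and independently. Fix $0\le\lambda\le\ell$. By Lemma~\ref{lem:count} and \eqref{eq:tangent}, the number of outcomes with $\dim L_j(x)=\lambda$ and $\dim U(x,\mathbf v)\le3\sigma/4$ is at most
\[
4\Delta^{(t+1)\ell}p^{t\lambda+3\sigma/4}.
\]
By \eqref{eq:Bsize}, each of them has probability at most $2dp^{-\sigma-t\lambda}$. Summing over $\lambda$ and $j$, and using $\ell\le mh\sigma$ and $\sigma\ge1$, we obtain
\begin{align*}
\sum_{j=1}^{m-1}\mathbb P\big(\dim U(x,\mathbf v)\le3\sigma/4\big)
&\le8dm(\ell+1)\Delta^{(t+1)\ell}p^{-\sigma/4}\\
&\le\big(8dm(2\Delta^{t+1})^{mh}p^{-1/4}\big)^\sigma.
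\end{align*}
This is less than $1/4$ when $p$ is large. We can therefore fix one $x\in B$ such that, for every $j<m$, we have $\dim U(x,\mathbf v)>3\sigma/4$ with probability at least $3/4$. Write $G_j=G_j(x)$. In particular, $\dim G_1>3\sigma/4$.

\smallskip
\noindent\emph{Step 5: growth of the graded pieces.}
The elements $a_j(x,v_s)$, for $1\le s\le t$, are independent and uniform in $G_j$. Our choice of $t$ gives $2C_0\dim G_1/t\le\epsilon\sigma/8$. So, whenever $\dim G_j\ge\sigma/4$, Lemma~\ref{lem:robust} applies with
\[
U_0=G_1,\qquad G=G_j,\qquad G'=G_{j+1},\qquad r=3\sigma/4,\qquad\rho=\epsilon\sigma/8.
\]
Since $\kappa\le\sigma/4$ and $\sigma\le n$, it gives
\[
\dim G_{j+1}\ge\min\{(1-\epsilon/2)n,\ \dim G_j+\sigma/4\}.
\]
By induction, $\dim G_j\ge\min\{(1-\epsilon/2)n,\ j\sigma/4\}$ for all $j\le m$. For $j\ge8h$ this is at least $(1+\epsilon/2)w$. Hence \eqref{eq:sum} and the hypothesis $m\ge25h/\epsilon$ give
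\[
\ell\ge(m-8h)(1+\epsilon/2)w>mw,
\]
which is a contradiction.
\end{proof}

For the rest of the paper, given $h$, $\epsilon$ and $m\ge400h/\epsilon$, we put
\[
\gamma=\frac1{12mh},
\]
and we fix $k\ge h$ large enough for Lemma~\ref{lem:flat}. We take $p$ large in terms of $h,\epsilon,m$ and the degrees of the functions involved. We call a real number $N$ \emph{admissible} if $q_0^{16}\le N\le q$ and $N$ is sufficiently large in terms of the parameters and $p$. Theorems~\ref{thm:many}--\ref{thm:orbit} are trivial for sets of bounded size, so in their proofs we may assume that the size of the set is admissible.

\begin{corollary}\label{cor:flats}
Let $N$ be admissible, and let $g_1,\dots,g_m$ be independent. Suppose that each $g_i(B)$ lies in a flat of size at most $2^{C_p}Q(N)^{1+\gamma}$. Then $|B|<N^{1/4}$.
\end{corollary}

\begin{proof}
Suppose that $|B|\ge N^{1/4}$, so that $|B|\ge q_0^4$. Since $\gamma<\epsilon/4$ and $N$ is large,
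\[
2^{C_p}Q(N)^{1+\gamma}\le\min\{N^{2h},q^{1-\epsilon/2}\}\le\min\{|B|^{8h},q^{1-\epsilon/2}\}.
\]
This contradicts Proposition~\ref{prop:main} with parameters $8h$ and $\epsilon/2$.
\end{proof}

\subsection{The decomposition}

\begin{proposition}\label{prop:good}
Let $N$ be admissible, let $g_1,\dots,g_m$ be independent, and let $|B|\ge N^{1/2}$. Then, for some $i$, the set $B$ has a non-empty $(g_i,Q(N))$-good subset.
\end{proposition}

\begin{proof}
Suppose not. Applying Lemma~\ref{lem:flat} to $g_1,\dots,g_m$ in turn, we obtain sets $B\supseteq B_1\supseteq\dots\supseteq B_m$ such that each $g_i(B_i)$ lies in a flat of size at most $2^{C_p}Q(N)^{1+\gamma}$, and
\[
|B_m|\gg N^{1/2}Q(N)^{-m\gamma}\ge N^{5/12}.
\]
This contradicts Corollary~\ref{cor:flats}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Let $N=|A|$ and $Q=Q(N)$. Choose disjoint sets $S_1,\dots,S_m\subseteq A$, possibly empty, such that each $S_i$ is $(f_i,Q)$-good and their union is as large as possible. By Lemma~\ref{lem:union} and Proposition~\ref{prop:good}, the remainder $B$ has fewer than $N^{1/2}$ elements. Since $k\ge h$,
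\[
\T_k(f_1;B)\le N^k\le N^{2k}/Q.
\]
Adjoin $B$ to $S_1$. By Lemma~\ref{lem:union}, every part now has energy at most $4^kN^{2k}/Q$. The bound for sumsets follows from \eqref{eq:CS}, applied to the largest part.
\end{proof}

\section{Proof of Theorem~\ref{thm:two}}

Let $N=|A|$, $Q=Q(N)$ and $m=\lceil400h/\epsilon\rceil$. Let $T$ be a largest $(f,Q)$-good subset of $A$, and let $S=A\setminus T$. By Lemma~\ref{lem:union}, no non-empty subset of $S$ is $(f,Q)$-good. Put $\eta=\gamma/C_p$, and suppose for a contradiction that $\E(S)>N^{3-\eta}$.

Then $|S|\ge N^{1-\eta/3}$, and the uniform measure on $S\cup(-S)$ satisfies the hypothesis of Lemma~\ref{lem:PFR} with $K=3N^{\eta/2}$. After reflecting the resulting flat if necessary, we have a flat $V$ with
\[
|V|\le N^{1+\gamma}\qquad\text{and}\qquad|S\cap V|\ge N^{1-\gamma}.
\]
By Lemma~\ref{lem:flat}, there is a set $S'\subseteq S\cap V$ such that $f(S')$ lies in a flat $W$ of size at most $2^{C_p}Q^{1+\gamma}$, and
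\[
\alpha:=|S'|/|V|\gg N^{-2\gamma}Q^{-\gamma}\ge N^{-3h\gamma}.
\]

Choose $a_1,\dots,a_m\in V-V$ uniformly and independently, and put
\[
g_i(x)=f(x+a_i),\qquad B=\{x\in V:\ x+a_i\in S'\text{ for all }i\}.
\]
Then $g_i(B)\subseteq W$ for every $i$. The expected size of $B$ is $\alpha^m|V|\gg N^{-1/4}N^{1-\gamma}\ge N^{1/2}$.

Since $f$ is not a polynomial, it has a pole $\xi\in\overline{\F}_q$. Given $a_1,\dots,a_{i-1}$, at most $md$ values of $a_i$ make $\xi-a_i$ a pole of an earlier $g_j$. If every $g_i$ has a pole that the earlier functions lack, then $g_1,\dots,g_m$ are independent. Thus independence fails with probability at most $m^2d/|V|$, and these outcomes contribute at most $m^2d$ to the expectation of $|B|$. Some outcome therefore has independent functions and $|B|\ge N^{1/4}$. This contradicts Corollary~\ref{cor:flats}.\qed

\section{Proofs of Theorems~\ref{thm:orbit}, \ref{thm:double} and \ref{thm:tri}}

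In each proof we take $m=\lceil400h/\epsilon\rceil$.

\begin{proof}[Proof of Theorem~\ref{thm:orbit}]
The iterate $f^{(j)}$ has degree $d^j$. A linear combination of $1,f^{(1)},\dots,f^{(j-1)}$ has degree at most $d+\dots+d^{j-1}<d^j$. Hence distinct iterates are independent.

Let $N=|T|$ and $Q=Q(N)$. Apply Theorem~\ref{thm:many} to $T$ and $f^{(1)},\dots,f^{(m)}$. Let $S_i$ be the largest part and, following the argument of \cite{SW}, put $U=f^{(i)}(S_i)\subseteq T$. Then $|U|\ge N/(md^m)$ and
\[
\T_k(U)\le\T_k(f^{(i)};S_i)\ll|U|^{2k}/Q.
\]
This proves the first assertion.

Now assume that $|f(T)|\ge N-1$. Let $U$ instead be a largest subset of $T$ with $\T_k(U)\le|U|^{2k}/Q$, and suppose that $D=T\setminus U$ has more than $\epsilon N$ elements. Put $M=\lceil4m/\epsilon\rceil$.

Applying $f$ decreases the size of any subset of $T$ by at most one, so $|f^{(M)}(T)|\ge N-M$. Hence there is a set $T'\subseteq T$ with $|T'|\ge N-M$ on which all of $f^{(1)},\dots,f^{(M)}$ are injective. For each $1\le j\le M$, at least $\epsilon N-M\ge\epsilon N/2$ elements $x\in T'$ have $f^{(j)}(x)\in D$. This gives at least $2mN$ pairs $(x,j)$. Elements $x$ occurring in fewer than $m$ pairs account for at most $mN$ of them. So at least $mN/M$ elements occur in $m$ or more pairs.

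By the pigeonhole principle, there are indices $j_1<\dots<j_m\le M$ and a set $B\subseteq T'$ such that
\[
|B|\ge2^{-M}mN/M\ge N^{1/2}\qquad\text{and}\qquad f^{(j_i)}(B)\subseteq D\quad(1\le i\le m).
\]
These iterates have degree at most $d^M$. Proposition~\ref{prop:good} gives an index $i$ and a non-empty $(f^{(j_i)},Q)$-good set $B'\subseteq B$. By injectivity, the set $U'=f^{(j_i)}(B')\subseteq D$ satisfies $\T_k(U')\le|U'|^{2k}/Q$. By Lemma~\ref{lem:union}, the set $U\sqcup U'$ contradicts the maximality of $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:double}]
Apply Theorem~\ref{thm:orbit} with $h=1/\delta$ and $\epsilon=\delta/2$, so that $Q(|T|)=q^{1-\delta/2}$. By H\"older's inequality and \eqref{eq:fourier},
\[
\sum_{s\in S}\Big|\sum_{u\in U}\psi(su)\Big|\le|S|^{1-1/2k}\big(q\T_k(U)\big)^{1/2k}\ll|S||U|\Big(\frac{q^{\delta/2}}{|S|}\Big)^{1/2k}.
\]
The result follows with $\eta=\delta/(4k)$.
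\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
Take $h=1/\delta$, $\epsilon=\delta/2$ and $N=q^\delta$. We may assume that $q$ is large, so that $N$ is admissible. Then $Q:=Q(N)=q^{1-\delta/2}$ and $\gamma=\delta/(12m)$. Put
\[
\eta=\min\Big\{\frac\delta{16k},\frac\delta{4m}\Big\}.
\]
At most $d$ values of $b$ make $R_2(x,b)$ vanish identically. They contribute nothing to the sum, and we ignore pairs involving them below. For the other values of $b$, write $R_b(x)=R(x,b)$.

We first claim that $R_{b_1},\dots,R_{b_{2m}}$ are independent for all but $O(|B|^{2m-1})$ tuples in $B^{2m}$. Let $P$ be an irreducible factor of $R_2$ over $\overline{\F}_q$ that involves both variables. For all but $O(1)$ values of $b$, the polynomial $P(x,b)$ is non-constant and, by B\'ezout's theorem, has no root in common with $R_1(x,b)$. Its roots are then poles of $R_b$. A given $\xi\in\overline{\F}_q$ is a root of $P(x,b)$ for at most $d$ values of $b$, because $P(\xi,y)$ is not the zero polynomial. Thus, given $b_1,\dots,b_{i-1}$, all but $O(1)$ choices of $b_i$ produce a new pole. The claim follows.

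Suppose that the sum in the theorem is at least $|A||B||C|q^{-\eta}$. For a pair $\pi=(b,b')$, put
\[
g_\pi=R_b-R_{b'},\qquad A_\pi=\{a\in A:\ R_2(a,b)R_2(a,b')\ne0\}.
\]
Then $\deg g_\pi\le2d$ and $|A_\pi|\ge|A|-2d$. The Cauchy--Schwarz inequality in the variables $a$ and $c$ gives
\[
\sum_{\pi}\sum_{c\in C}\Big|\sum_{a\in A_\pi}\psi(cg_\pi(a))\Big|\ge|A||B|^2|C|q^{-2\eta}.
\]
Call $\pi$ \emph{rich} if it contributes at least $\frac12|A||C|q^{-2\eta}$. There are at least $\frac12|B|^2q^{-2\eta}$ rich pairs. For each of them, H\"older's inequality and \eqref{eq:fourier} give
\[
\T_k(g_\pi;A_\pi)\ge\frac{|C|}{q}\Big(\frac{|A|q^{-2\eta}}2\Big)^{2k}\gg|A|^{2k}q^{-1+3\delta/4}.
\]
So $A_\pi$ is not $(g_\pi,Q)$-good. By Lemma~\ref{lem:flat}, there is a set $A'_\pi\subseteq A_\pi$ with $|A'_\pi|\gg q^{-\gamma}|A|$ such that $g_\pi(A'_\pi)$ lies in a flat of size at most $2^{C_p}Q^{1+\gamma}$.

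Choose rich pairs $\pi_1,\dots,\pi_m$ uniformly and independently. By convexity, the expected size of $A'_{\pi_1}\cap\dots\cap A'_{\pi_m}$ is $\gg q^{-m\gamma}|A|=q^{-\delta/12}|A|$. By the claim, the functions $g_{\pi_1},\dots,g_{\pi_m}$ fail to be independent with probability $O(q^{2m\eta}/|B|)=O(q^{-\delta/2})$. Some choice therefore gives independent functions and an intersection of size $\gg q^{-\delta/12}|A|\ge N^{11/12}$. This contradicts Corollary~\ref{cor:flats}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BW} A. Balog and T. D. Wooley, \emph{A low-energy decomposition theorem}, Q. J. Math. \textbf{68} (2017), 207--226.

\bibitem{BSSZ} T. F. Bloom, W. Sawin, C. Schildkraut and D. Zhelezov, \emph{The sum-product conjecture is false for real numbers}, arXiv:2605.28781.

\bibitem{BC} J. Bourgain and M.-C. Chang, \emph{On the size of $k$-fold sum and product sets of integers}, J. Amer. Math. Soc. \textbf{17} (2004), 473--497.

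\bibitem{BGK} J. Bourgain, A. A. Glibichuk and S. V. Konyagin, \emph{Estimates for the number of sums and products and for exponential sums in fields of prime order}, J. London Math. Soc. \textbf{73} (2006), 380--398.

\bibitem{BKT} J. Bourgain, N. Katz and T. Tao, \emph{A sum-product estimate in finite fields, and applications}, Geom. Funct. Anal. \textbf{14} (2004), 27--57.

\bibitem{BT} B. Bukh and J. Tsimerman, \emph{Sum-product estimates for rational functions}, Proc. London Math. Soc. \textbf{104} (2012), 1--26.

\bibitem{CG} S. S. Chern and P. Griffiths, \emph{Abel's theorem and webs}, Jahresber. Deutsch. Math.-Verein. \textbf{80} (1978), 13--110.

\bibitem{CM} A. Cohen and G. Moshkovitz, \emph{Structure vs.\ randomness for bilinear maps}, Discrete Analysis (2022).

\bibitem{GGMT} W. T. Gowers, B. Green, F. Manners and T. Tao, \emph{Marton's conjecture in abelian groups with bounded torsion}, arXiv:2404.02244.

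\bibitem{HLX} X.-D. Hou, K. H. Leung and Q. Xiang, \emph{A generalization of an addition theorem of Kneser}, J. Number Theory \textbf{97} (2002), 1--9.

\bibitem{LewST} M. Lewko, \emph{A Szemer\'edi--Trotter theorem in arbitrary fields}, arXiv:2609.27023.

\bibitem{LewV} M. Lewko, \emph{The Vinogradov system in finite fields and two-source extractors with arbitrarily small min-entropy rate}, arXiv:2611.34837.

\bibitem{MS} A. Mohammadi and S. Stevens, \emph{Low-energy decomposition results over finite fields}, arXiv preprint, 2021.

\bibitem{MudE} A. Mudgal, \emph{An Elekes--R\'onyai theorem for sets with few products}, Int. Math. Res. Not. (2024).

\bibitem{MudU} A. Mudgal, \emph{Unbounded expansion for polynomials and products}, Math. Ann. (2024).

\bibitem{RSW} O. Roche-Newton, I. E. Shparlinski and A. Winterhof, \emph{Analogues of the Balog--Wooley decomposition for subsets of finite fields and character sums with convolutions}, Ann. Comb. \textbf{23} (2019), 183--205.

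\bibitem{SW} C. Swaenepoel and A. Winterhof, \emph{Additive double character sums over some structured sets and applications}, Acta Arith. \textbf{199} (2021).

\bibitem{Tao} T. Tao, \emph{Expansion in finite simple groups of Lie type}, Graduate Studies in Mathematics 164, American Mathematical Society, 2015.

\end{thebibliography}

\end{document}
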